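\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Orb}{\operatorname{Orb}}

\title[Denominators of zeta values of totally real fields]
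{The denominators of zeta values of totally real fields of a given degree and the sharpness of Serre's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an integer $n\ge2$ and an even integer $k\ge2$, we determine the least $p$-adic valuation of $\zeta_K(1-k)$ as $K$ runs over the totally real fields of degree $n$. This is done for every odd prime $p$ other than the irregular primes dividing the numerator of the Bernoulli number $B_k$. In addition, we decide for all $n$, $k$ and odd $p$ whether Serre's bound for the denominator is attained. In particular, we obtain the least common denominator of the values $\zeta_K(-1)$ in every degree. The extremal fields are found by comparing the expansions at two cusps of a modular form whose Fourier coefficients are sums of zeta values.
\end{abstract}

\maketitle

\section{Introduction}

For an even integer $k\ge2$, the denominator of $\zeta(1-k)=-B_k/k$ is given by the theorems of von Staudt and Kummer: an odd prime $p$ occurs in it if and only if $(p-1)\mid k$, and then
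\[
\val_p\zeta(1-k)=-1-\val_p(k).
\]
If $K$ is a totally real number field of degree $n$, then $\zeta_K(1-k)$ is again a nonzero rational number, by the theorem of Siegel and Klingen. It is, up to a power of $2$, the constant term of an elliptic modular form of weight $kn$ whose other coefficients are integers. From this Serre obtained the following estimate:

\begin{fact}[cf.\ \cite{S2}, and \cite{S1} for $k=2$]\label{serre}
{\it Let $K$ be a totally real field of degree $n$ and $p$ an odd prime. Then
\[
\val_p\zeta_K(1-k)\ge
\begin{cases}
-1-\val_p(kn)&\text{if $(p-1)\mid kn$},\\
0&\text{otherwise}.
\end{cases}
\]}
\end{fact}

Whether this estimate is best possible is a question about the integer
\[
m_p(n,k):=\min\{\,\val_p\zeta_K(1-k)\mid K\text{ totally real},\ [K:\Q]=n\,\}.
\]
In small degrees it can be examined with tables, as was done by Zagier \cite{Za} for $n=2$. For instance, $\zeta_K(-1)$ equals $1/30$ for $\Q(\sqrt5)$ and $1/12$ for $\Q(\sqrt2)$, and the least common denominator in degree $2$ is $60$. For $n=2$ one can also produce infinitely many fields with an indivisible zeta value, by means of modular forms of half-integral weight (cf.\ \cite{Co,Br,On,By}). In a general degree, one has to exhibit a field whose zeta value has no accidental factor $p$. The subfields of $\Q(\mu_{p^\infty})$ are natural candidates, but they exist only in very special degrees. To our knowledge, the question has been left open in the literature even for $k=2$.

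\medskip
In this article we answer it for all $n$ and $k$ and every odd $p$. Let us call $p$ {\it $k$-regular} if $p$ divides the numerator of no $B_i$ with $0<i<p-1$ and $\gcd(k,p-1)\mid i$. Thus a $2$-regular prime is a regular prime in the sense of Kummer. Suppose that $(p-1)\mid kn$. We show that
\[
m_p(n,k)=-1-\val_p(kn)\quad\Longleftrightarrow\quad p\text{ is $k$-regular}.
\]
If $(p-1)\nmid kn$, or if $p$ is not $k$-regular, we show that $m_p(n,k)=0$ unless $p$ is an irregular prime dividing the numerator of $B_k$ (cf.\ Theorem \ref{main} below). For $k=2$ there is no such exception. For $n\ne2,4$, the least common denominator of the numbers $\zeta_K(-1)$ in degree $n$ is
\[
\prod_{\substack{p\text{ odd and regular}\\ (p-1)\,\mid\, 2n}}p^{1+\val_p(n)}
\]
(cf.\ Corollary \ref{cor}). The bound of Fact \ref{serre} for $k=2$ therefore first fails to be sharp at $n=18$, $p=37$.

The lower bounds come from Iwasawa theory, and the main task is to construct the extremal fields. We look for them among the extensions of degree $r$ of a suitable field $F\subset\Q(\mu_{p^\infty})$. In \S\S2--3 we evaluate certain local orbital integrals. In \S4 we assemble them into an elliptic modular form whose coefficients are finite sums of the values $\zeta_{F[X]/(f)}(1-k)$, where $f$ runs over polynomials of degree $r$. We arrange that at the cusp $\infty$ only Eisenstein polynomials at an auxiliary prime $\ell$ occur, whereas at another cusp one coefficient is an explicit multiple of $\zeta_F(1-k)^r$. The $q$-expansion principle then yields a {\it field} whose zeta value has small valuation (cf.\ Theorem \ref{transfer}). This works for $k>r$. In \S5 we pass to all weights by $p$-adic interpolation and conclude.

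Several ingredients are borrowed. For $F=\Q$ and $r=2$ our modular form is a variant of Cohen's Eisenstein series \cite{Co}, and the use of the $q$-expansion principle follows Bruinier \cite{Br}. That mirabolic integrals produce the zeta functions of all extensions of degree $r$ is due to Jacquet--Zagier \cite{JZ}, and the local factors are those of Yun \cite{Yu}. The test function at infinity is the Kudla--Millson form \cite{KM} with a polynomial twist as in \cite{FM}. Its relation to the Gaussian test functions of W.~Zhang \cite{Zh} was found by Mihatsch--Sankaran--Yang \cite{MSY}. We prove directly what we need about it.

\begin{notation}
We normalize $\val_p$ by $\val_p(p)=1$ and fix an extension of it to the algebraic numbers. For a product of number fields $K$, we denote by $\zeta_K$ and $D_K$ the products of the zeta functions and of the discriminants of the factors.

Fix an integer $r\ge2$ and put $N=r(r-1)/2$. Let $V$ be the space of $r\times r$ matrices, with
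\[
(\gamma,\gamma'):=\tr(\gamma\gamma'),\qquad Q(\gamma):=(\gamma,\gamma).
\]
Let $\be={}^t(1,0,\dots,0)$, and put
\[
P:=\{g\in{\rm GL}(r)\mid g\be=\be\},\qquad
\delta(\gamma):=\det(\be,\gamma\be,\dots,\gamma^{r-1}\be).
\]
The letter $f$ denotes a monic polynomial of degree $r$, and $\Delta(f)$ its discriminant. Let $\gamma_f$ be the matrix of multiplication by $X$ modulo $f$ in the basis $1,X,\dots,X^{r-1}$. We write $Q(f)=Q(\gamma_f)$, which is the sum of the squares of the roots of $f$. In \S\S2--4 we assume that {\it $k$ is even and $k>r$}.
\end{notation}

\section{Orbital integrals for the mirabolic group}

In this section, we define the local integrals and compute them at the finite places.

Over any field, the map
\begin{equation}\label{param}
(g,f)\longmapsto\gamma=g\gamma_fg^{-1}\qquad(g\in P)
\end{equation}
is a bijection onto $\{\delta\ne0\}$. Indeed, $f$ is the characteristic polynomial of $\gamma$ and $g=(\be,\gamma\be,\dots,\gamma^{r-1}\be)$. In particular $\delta(\gamma)=\det g$, and the entries of $g$ and the coefficients of $f$ are polynomials in $\gamma$.

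Let $L$ be a local field of characteristic $0$. Let $dg$ be the right Haar measure on $P(L)$ which is $|\det g|^{-r}\prod dg_{ij}$ if $L=\R$, and gives volume $1$ to the integral points if $L$ is non-archimedean. For a Schwartz function $\varphi$ on $V(L)$ and a separable $f$, put
\[
\Orb_f(\varphi):=\int_{P(L)}\varphi(g\gamma_fg^{-1})\,|\det g|^k\,dg.
\]
For $s\in L^\times$, let $f_s$ be the characteristic polynomial of $s\gamma_f$. Then $s\gamma_f$ is the conjugate of $\gamma_{f_s}$ by ${\rm diag}(1,s,\dots,s^{r-1})$, and hence
\begin{equation}\label{scale}
\Orb_f(\varphi(s\,\cdot))=|s|^{-kN}\Orb_{f_s}(\varphi).
\end{equation}

For the rest of this section, $L$ is non-archimedean, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Put $t=q^{-k}$. We identify $L^r$ with $A=L[X]/(f)$, so that $\be=1$, and let $\zeta_A(s)$ be the product of the local zeta factors of the fields composing $A$. The map $g\mapsto\Lambda=g^{-1}\cO^r$ identifies $P(\cO)\backslash P(L)$ with the set of lattices containing $1$ as a primitive vector. Each coset has measure $1$, and $|\det g|=\vol(\Lambda)^{-1}$. Every lattice containing $1$ is uniquely $\varpi^{-j}$ times such a lattice, with $j\ge0$. Therefore, if $\varphi$ is invariant under conjugation by ${\rm GL}(r,\cO)$, then
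\begin{equation}\label{lattice}
\Orb_f(\varphi)=(1-t^r)\sum_{\Lambda\ni1}\varphi(X|_\Lambda)\vol(\Lambda)^{-k},
\end{equation}
where $X|_\Lambda$ is the matrix of multiplication by $X$ in a basis of $\Lambda$.

\begin{lem}[cf.\ \cite{Yu}]\label{unram}
Let $\varphi^\circ$ be the characteristic function of $V(\cO)$. Then $\Orb_f(\varphi^\circ)=0$ unless $f\in\cO[X]$. In that case
\[
\Orb_f(\varphi^\circ)=(1-t^r)\,\zeta_A(k)\,Z_f(t)\le\prod_{i=0}^{r-1}(1-q^{i-k})^{-1}
\]
for some $Z_f\in\Z[T]$, and $Z_f=1$ if $R=\cO[X]/(f)$ is the maximal order of $A$.
\end{lem}

\begin{proof}
The first assertion is clear. For $f\in\cO[X]$, the sum in \eqref{lattice} runs over the $R$-stable lattices $\Lambda\supset R$. Dropping the condition of stability gives the inequality. The series $\sum_\Lambda[\Lambda:R]^{-s}$ lies in $\Z[[q^{-s}]]$, and it equals $\zeta_A(s)$ if $R$ is maximal. In general, the $R$-stable lattices form finitely many $A^\times$-orbits. The orbit of $\Lambda$ contributes a constant multiple of $\vol(\Lambda)^{-s}\int_{\Lambda\cap A^\times}|{\rm N}a|^s\,d^\times a$. This Tate integral is $\zeta_A(s)$ times a Laurent polynomial in $q^{-s}$. Thus the quotient of the series by $\zeta_A(s)$ is a Laurent polynomial lying in $\Z[[q^{-s}]]$.
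\end{proof}

Now let $\varphi^{\rm E}$ be the characteristic function of the set of $\gamma\in V(\cO)$ whose characteristic polynomial is Eisenstein. By Lemma \ref{unram},
\begin{equation}\label{eis}
\Orb_f(\varphi^{\rm E})=
\begin{cases}
(1-t^r)\,\zeta_A(k)&\text{if $f$ is Eisenstein},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Let $\widehat\varphi^{\rm E}$ be its Fourier transform with kernel $\psi((\gamma,\gamma'))$, where $\psi$ has conductor $\cO$ and $\vol V(\cO)=1$. Although $\varphi^{\rm E}$ sees only fields, its Fourier transform sees the split algebra:

\begin{prop}\label{fourier}
Let $a_1,\dots,a_r\in\cO$ be distinct modulo $\varpi$, and let $f=\prod_i(X-a_i/\varpi)$. Then, for some $b\in\Z$,
\[
\Orb_{f}(\widehat\varphi^{\rm E})=(1-t^r)\,\zeta_A(k)\cdot q^b\,(q-1)\,(q-q^{k})^{r-1}(1-q^{-k})^{r-1}.
\]
Moreover, $\widehat\varphi^{\rm E}$ is supported in $\varpi^{-2}V(\cO)$.
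\end{prop}

\begin{proof}
By a {\it chain} we mean a decreasing sequence of lattices $(\Lambda_i)_{i\in\Z}$ with $[\Lambda_i:\Lambda_{i+1}]=q$ and $\Lambda_{i+r}=\varpi\Lambda_i$. We have $\varphi^{\rm E}(\gamma)=1$ if and only if $\gamma\Lambda_i=\Lambda_{i+1}$ for all $i$, for some chain with $\Lambda_0=\cO^r$. That chain is then unique.

Fix such a chain and put $\mathfrak P^j=\{\gamma\mid\gamma\Lambda_i\subset\Lambda_{i+j}\text{ for all }i\}$. The dual lattice of $\mathfrak P^j$ is $\varpi^{-1}\mathfrak P^{1-j}$. The maps induced on the lines $\Lambda_i/\Lambda_{i+1}$ identify $\mathfrak P^1/\mathfrak P^2$ and $\mathfrak P^{-1}/\mathfrak P^0$ with mutually dual copies of $\mathbb F_q^r$. The condition $\gamma\Lambda_i=\Lambda_{i+1}$ for all $i$ says that $\gamma\in\mathfrak P^1$ and that all its $r$ coordinates are nonzero. The $i$-th coordinate of $x\in\mathfrak P^{-1}$ vanishes if and only if $x\Lambda_i\subset\Lambda_i$, in which case we call $\Lambda_i$ {\it stable}. It follows that
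\[
\widehat\varphi^{\rm E}(x/\varpi)=\vol(\mathfrak P^2)\sum_{\Lambda_\bullet}W(\Lambda_\bullet),\qquad
W(\Lambda_\bullet):=\prod_{i\bmod r}
\begin{cases}q-1&\text{if $\Lambda_i$ is stable},\\-1&\text{otherwise}.\end{cases}
\]
Here the sum is over the chains with $\Lambda_0=\cO^r$ which are {\it admissible}, in the sense that $x\Lambda_i\subset\Lambda_{i-1}$ for all $i$. This proves the assertion on the support.

We now write $A=L^r$ by means of the roots of $f$, so that $x=\varpi X=(a_1,\dots,a_r)$ and $1=(1,\dots,1)$. Let $q^{\lambda(\Lambda)}$ be the volume of $\Lambda$ relative to the maximal order $\cO^r$. By \eqref{lattice}, the orbital integral is a power of $q$ times $(1-t^r)Z$, where
\[
Z:=\sum_{1\in\Lambda_0}W(\Lambda_\bullet)\,t^{\lambda(\Lambda_0)}
\]
is a sum over admissible chains in $A$. Shifting the index shows that the chains with $1\in\Lambda_1$ contribute $tZ$. Thus $(1-t)Z$ is the same sum restricted to $1\in\Lambda_0\smallsetminus\Lambda_1$.

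Every admissible chain has a stable member, since otherwise $x\Lambda_i=\Lambda_{i-1}$ for all $i$, contrary to the integrality of $x$. As $\cO[x]=\cO^r$, the stable lattices are those of the form $\bigoplus_i\varpi^{-c_i}\cO$. Let $I\supset J$ be consecutive stable members. Then $I/J\simeq\mathbb F_q^S$ for a nonempty subset $S\subset\{1,\dots,r\}$. If $\Lambda_i$ is not stable, then $\Lambda_{i-1}=\Lambda_i+x\Lambda_i$. Hence the members from $J$ to $I$ are
\begin{equation}\label{segment}
J+\cO u+\cO xu+\dots+\cO x^{j-1}u\qquad(0\le j\le|S|),
\end{equation}
where $u\in I/J$ has all its coordinates nonzero and is unique up to a scalar. Conversely, every such $u$ gives a possible segment. We may thus give the weight $(-1)^{|S|-1}$ to each vector $u$, and the total weight of the segments from $J$ to $I$ is $-(1-q)^{|S|}$. The sum of $(-1)^{\#\{\text{blocks}\}}$ over the ordered partitions of a set of $m$ elements is $(-1)^m$. Therefore the ways of completing the chain between $J$ and $\varpi I$ have total weight $(q-1)^{r-|S|}$.

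We apply this to the segment with $I\supset\Lambda_0\supsetneq J$, so that $\Lambda_0$ is given by \eqref{segment} with $j\ge1$. Write $I=\bigoplus_i\varpi^{-c_i}\cO$. Then $\lambda(\Lambda_0)=\sum_ic_i+j-|S|$. The condition $1\in\Lambda_0\smallsetminus\Lambda_1$ means that all $c_i\ge0$ and that $1=h(x)u$ in $I/J$ for a unique $h\in\mathbb F_q[T]$ of degree $j-1$. Put $C=\{i\in S\mid c_i=0\}$ and $c=|C|$. Then
\[
h=h'\prod_{i\in S\smallsetminus C}(T-a_i),
\]
where $h'\neq0$ has degree $<c$ and does not vanish at any $a_i$ with $i\in C$. Given $I$, $S$ and $h$, there are $(q-1)^{|S|-c}$ choices of $u$, and $j-|S|=\deg h'+1-c$.

For fixed $C$, an index $i\notin C$ either lies outside $S$, with $c_i\ge0$, or lies in $S$, with $c_i\ge1$. It therefore contributes the factor
\[
\frac{q-1}{1-t}-\frac{(q-1)t}{1-t}=q-1.
\]
Next, by counting all nonzero polynomials which do not vanish at $c$ given points and removing those of degree $\ge c$, we get
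\[
\sum_{h'}t^{\deg h'}=(q-1)\,\frac{(1-t)^c-(q-1)^ct^c}{1-qt},
\]
which is $0$ for $c=0$. Altogether,
\begin{align*}
(1-t)Z&=-\frac{(q-1)t}{1-qt}\sum_{c=0}^r\binom rc(-1)^c(q-1)^{r-c}\left\{(t^{-1}-1)^c-(q-1)^c\right\}\\
&=(q-1)(q-t^{-1})^{r-1}.
\end{align*}
Since $\zeta_A(k)=(1-t)^{-r}$, this is the desired formula.
\end{proof}

\section{A test function at the real place}

In this section, $V=V(\R)$ and $\|\gamma\|^2=\tr({}^t\gamma\gamma)$. We construct a Schwartz function whose orbital integrals select the polynomials with real roots.

The form $Q$ is positive definite on the symmetric matrices and negative definite on the skew-symmetric ones. Choose a basis $E_1,\dots,E_N$ of the latter with $Q(E_\alpha)=-1$ and $(E_\alpha,E_\beta)=0$ for $\alpha\neq\beta$, and put
\[
\cG_0(\gamma):=\exp\Bigl(-2\pi\sum_\alpha(\gamma,E_\alpha)^2\Bigr),\qquad
D_w:=(\gamma,w)-\frac1{4\pi}\partial_w\quad(w\in V).
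\]
The operators $D_w$ commute. Thus for a polynomial function $h$ on $V$ we may define $h(D)$ by substituting $D_w$ for $(\gamma,w)$. Since $D_{E_\alpha}\cG_0=0$, the function $h(D)\cG_0$ depends only on the restriction of $h$ to the symmetric matrices. We also have
\[
e^{-\pi Q}\cG_0=e^{-\pi\|\gamma\|^2},\qquad
e^{-\pi Q}D_we^{\pi Q}=\frac12\Bigl((\gamma,w)-\frac1{2\pi}\partial_w\Bigr).
\]
Hence, if $h$ is homogeneous of degree $j$, then $e^{-\pi Q}h(D)\cG_0$ is a Hermite function of degree $j$ in the positive variables times the Gaussian in the negative ones. As $Q$ has signature $(N+r,N)$, it is a vector of weight $r/2+j$ in the Weil representation.

Let $H=\{{\rm diag}(1,h)\mid h\in{\rm GL}(r-1,\R)\}$, and let $\cB\subset H$ be the group of upper triangular matrices with positive diagonal. It has dimension $N$. Fix a basis $Y_1,\dots,Y_N$ of its Lie algebra, and put
\[
J(\gamma):=\det\bigl((\gamma,[E_\alpha,Y_\beta])\bigr)_{\alpha,\beta},\qquad
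\delta^*(\gamma):=\delta({}^t\gamma),
\]
\[
\Psi:=J(D)\cG_0,\qquad \Phi:=e^{-\pi Q}\,\delta^*(D)^{k-1}\Psi.
\]
Both $J$ and $\delta^*$ have degree $N$, so that $\Phi$ has weight $r/2+kN$.

\begin{prop}\label{arch}
There is a constant $c_\infty\ne0$ such that for every separable $f\in\R[X]$,
\[
\Orb_f(\Phi)=
\begin{cases}
c_\infty\,\Delta(f)^{k-1/2}e^{-\pi Q(f)}&\text{if all roots of $f$ are real},\\
0&\text{otherwise}.
\end{cases}
\]
Moreover, $\Orb_f(|\Phi|)$ decreases faster than any power of the size of the coefficients of $f$.
\end{prop}

We first integrate over $H$. Let $\mathcal H(\gamma):=({}^t\be\,\gamma^{i+j}\be)_{0\le i,j<r}$, so that $\det\mathcal H(\gamma)=\delta(\gamma)\delta^*(\gamma)$.

\begin{lem}[cf.\ \cite{KM,MSY}]\label{thom}
There is a constant $c_1\neq0$ such that, whenever $\delta(\gamma)\delta^*(\gamma)\ne0$,
\[
I(\gamma):=\int_H\Psi(h\gamma h^{-1})\sgn(\det h)\,dh=
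\begin{cases}
c_1\sgn\delta(\gamma)&\text{if $\mathcal H(\gamma)$ is positive definite},\\
0&\text{otherwise}.
\end{cases}
\]
The integral may be differentiated in $\gamma$ under the integral sign.
\end{lem}

\begin{proof}
For symmetric $S$, we may replace each $Y_\beta$ in $J(S)$ by its symmetric part. These parts form a basis of the symmetric matrices killing $\be$. An element $\kappa\in{\rm O}(r-1)\subset H$ acts on this space with determinant $(\det\kappa)^r$, and on the skew-symmetric matrices with determinant $(\det\kappa)^{r-1}$. Thus $J(\kappa S\kappa^{-1})=\det\kappa\cdot J(S)$, and $\Psi$ transforms in the same way. Consequently $I(\gamma)=\int_{\cB}\Psi(b\gamma b^{-1})\,db$ for a right Haar measure $db$.

On $V\times\cB$, put
\[
u_\alpha=b^{-1}E_\alpha b,\qquad x_\alpha=(\gamma,u_\alpha),\qquad \cG=\exp\Bigl(-2\pi\sum_\alpha x_\alpha^2\Bigr).
\]
Let $u_\alpha^j$ be the coordinates of $u_\alpha$ in a basis of $V$, and $\partial_j$ the corresponding derivatives in $\gamma$. We define operators on differential forms and an $N$-form by
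\[
C_\alpha:=dx_\alpha\wedge{}-\frac1{4\pi}\sum_jdu_\alpha^j\wedge\partial_j,\qquad \Omega:=C_1\cdots C_N\,\cG.
\]
Since $du_\alpha=b^{-1}[E_\alpha,db\,b^{-1}]b$, the restriction of $\Omega$ to $\{\gamma\}\times\cB$ is $\Psi(b\gamma b^{-1})$ times a fixed right invariant volume form.

The $C_\alpha$ anticommute with $d$. They also satisfy $C_\alpha C_\beta+C_\beta C_\alpha=0$, because the $2$-form $(du_\alpha,du_\beta)$ is skew in $\alpha$ and $\beta$. The $1$-form $(du_\alpha,u_\beta)$ is skew as well, and this gives
\[
d\cG=-4\pi\sum_\alpha C_\alpha(x_\alpha\cG).
\]
Therefore $d\Omega=\pm C_1\cdots C_N\,d\cG=0$.

Put $\gamma'=b\gamma b^{-1}$. Then $b\,(\be,\gamma\be,\dots)=(\be,\gamma'\be,\dots)$, and the same holds for ${}^tb^{-1}$, ${}^t\gamma$ and ${}^t\gamma'$. Since $\|\gamma'\|^2=Q(\gamma)+2|x|^2$, we obtain
\[
\|b\|+\|b^{-1}\|\ll(1+|x|)^{r-1},
\]
locally uniformly on $\{\delta\delta^*\ne0\}$. So $x\colon\cB\to\R^N$ is proper, and $\cG$ decreases faster than any power of $\|b\|+\|b^{-1}\|$. The coefficients of $\Omega$ and their derivatives are $\cG$ times polynomials in $\gamma$, $b$ and $b^{-1}$. This justifies differentiation under the integral sign, and Stokes' theorem shows that $I$ is locally constant. In particular, $I(\gamma)=\lim_{s\to\infty}I(s\gamma)$.

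Fix $\gamma$ and regard $x$ as a function on $\cB$. On $\{s\gamma\}\times\cB$, the form $\Omega$ is $e^{-2\pi s^2|x|^2}$ times a polynomial in $s$ of degree at most $N$. Its coefficient of $s^N$ is $\bigwedge_\alpha\bigl(dx_\alpha+\sum_\beta x_\beta(du_\alpha,u_\beta)\bigr)$. If all zeros of $x$ are nondegenerate, Laplace's method therefore shows that $I(\gamma)$ is a fixed nonzero constant times the number of zeros of $x$, counted with the sign of the Jacobian.

Now $x(b)=0$ means that $S=b\gamma b^{-1}$ is symmetric, that is, that $\gamma$ is self-adjoint for the form ${}^tbb$. The map $b\mapsto{}^tbb$ is a bijection from $\cB$ onto the positive definite forms with $\langle\be,v\rangle={}^t\be v$ for all $v$. Exactly one symmetric form with the latter property makes $\gamma$ self-adjoint, and its Gram matrix in the basis $\gamma^i\be$ is $\mathcal H(\gamma)$. Thus $x$ has one zero if $\mathcal H(\gamma)$ is positive definite, and none otherwise.

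The Jacobian at this zero is $J(S)$, and $\sgn\delta(S)=\sgn\delta(\gamma)$. If $J(S)$ vanished, a nonzero symmetric matrix killing $\be$ would commute with $S$. This is impossible, since $\be$ is a cyclic vector for $S$. Finally, $J/\delta$ is ${\rm O}(r-1)$-invariant on the symmetric matrices with $\delta\neq0$. By the Gram--Schmidt process, each of them is ${\rm O}(r-1)$-conjugate to a tridiagonal matrix with positive subdiagonal, and these form a connected set. Hence $J/\delta$ has constant sign, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arch}]
In \eqref{param}, $g$ and $f$ are polynomials in $\gamma$. Thus $\Phi(g\gamma_fg^{-1})$ is rapidly decreasing in $(g,f)$. As $k>r$, this gives absolute convergence and the last assertion.

Let $\square$ be the Laplacian of $Q$. The polynomial $\square\,\delta^{k-1}$ transforms under $P$ in the same way as $\delta^{k-1}$. By \eqref{param} it is therefore a polynomial multiple of $\delta^{k-1}$, and so it vanishes for reasons of degree. The same holds for $\delta^{*}$, whence
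\[
\delta^*(D)^{k-1}1=e^{-\square/8\pi}(\delta^*)^{k-1}=(\delta^*)^{k-1}.
\]
We have $\delta^*(h\gamma h^{-1})=(\det h)^{-1}\delta^*(\gamma)$ for $h\in H$, and $k-1$ is odd. Applying $\delta^*(D)^{k-1}$ to the locally constant function $I$, we thus obtain
\begin{equation}\label{Hint}
\int_H\Phi(h\gamma h^{-1})\,|\det h|^{k-1}dh=e^{-\pi Q(\gamma)}\,\delta^*(\gamma)^{k-1}I(\gamma).
\end{equation}

Write $g=h\,n_z$ with $h\in H$ and $n_z=\left[\begin{smallmatrix}1&z\\0&1_{r-1}\end{smallmatrix}\right]$, so that $dg=|\det h|^{-1}dh\,dz$ for a suitable normalization of $dh$. Then $\Orb_f(\Phi)$ is the integral over $z\in\R^{r-1}$ of \eqref{Hint} at $\gamma=n_z\gamma_fn_z^{-1}$. Let $\xi$ be the linear form on $\R[X]/(f)$ with $\xi(1)=1$ and $\xi(X^i)=z_i$ for $0<i<r$. Then
\[
\delta(\gamma)=1,\qquad\mathcal H(\gamma)=(\xi(X^{i+j})),\qquad\delta^*(\gamma)=\det\mathcal H(\gamma),
\]
and the last determinant is nonzero for almost all $z$. The form $a\mapsto\xi(a^2)$ is positive definite if and only if $f$ has real roots $\lambda_i$ and $\xi(a)=\sum_iw_ia(\lambda_i)$ with all $w_i>0$. In that case
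\[
\sum_iw_i=1,\qquad\det\mathcal H(\gamma)=\Delta(f)\prod_iw_i,\qquad dz=\Delta(f)^{1/2}dw_2\cdots dw_r.
\]
Dirichlet's integral now gives the assertion with $c_\infty=c_1\Gamma(k)^r/\Gamma(rk)$.
\end{proof}

\section{A generating series of zeta values and its expansions at two cusps}

In this section, $F$ is a totally real field of degree $d$, with ring of adeles $\A$ and ring of finite adeles $\A_{\rm fin}$. We write $\Tr$ and ${\rm N}$ for the trace and norm from $F$ to $\Q$. A separable $f\in F[X]$ is called {\it totally real} if the algebra $K_f:=F[X]/(f)$ is so.

We call a Schwartz function $\varphi=\bigotimes_v\varphi_v$ on $V(\A_{\rm fin})$ {\it regular} if some $\varphi_v$ is supported on the matrices with $\delta\ne0$ and separable characteristic polynomial. For such a $\varphi$ and $\tau=x+iy$ in the upper half plane, put
\[
\Theta(\tau;\varphi):=\sum_{f\text{ totally real}}{\rm N}(\Delta(f))^{k-1/2}\prod_{v\nmid\infty}\Orb_f(\varphi_v)\,e^{\pi i\tau\Tr Q(f)},\qquad
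\vartheta(\tau):=\sum_{m\in\Z}e^{\pi im^2\tau}.
\]
The polynomials $f$ which occur have bounded denominators. By \eqref{scale}, Lemma \ref{unram} and $k>r$, the products $\prod_v\Orb_f(|\varphi_v|)$ are bounded independently of $f$. All conjugates of the roots of $f$ are at most $(\Tr Q(f))^{1/2}$ in absolute value. Hence the Fourier coefficients of $\Theta$ are finite sums, and they have polynomial growth.

\begin{prop}\label{modular}
Let $\varphi$ be regular, and put $\kappa=d(r+kN)$.
\begin{enumerate}
\item[\rm(I)] $\vartheta^{dr}\Theta(\,\cdot\,;\varphi)$ is a holomorphic modular form of weight $\kappa$ for $\Gamma(M)$, for all sufficiently divisible $M$.
\item[\rm(II)] Let $\ell$ be an odd prime which is inert in $F$. Let $\varphi'$ be obtained from $\varphi$ by replacing $\varphi_\ell$ with its Fourier transform. Suppose that $\varphi_\ell$ is even and $\varphi'$ is regular. Then there are a root of unity $\epsilon$ and a matrix $\sigma\in{\rm SL}(2,\Z)$, congruent to $1_2$ modulo the prime-to-$\ell$ part of $M$, such that
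\[
\bigl(\vartheta^{dr}\Theta(\,\cdot\,;\varphi)\bigr)\big|_\kappa\sigma=\epsilon\,\vartheta^{dr}\Theta(\,\cdot\,;\varphi').
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $g\in P(\A)$, put
\[
\theta(\tau,g;\varphi):=y^{-dN(k-1)/2}\sum_{\gamma\in V(F)}\varphi(g_{\rm fin}\gamma g_{\rm fin}^{-1})\prod_{v\mid\infty}\Phi(\sqrt y\,g_v\gamma g_v^{-1})\,e^{\pi ix\Tr Q(\gamma)}.
\]
Consider the rational quadratic space $V(F)\oplus\Q^{dr}$, with the form $\Tr Q$ on the first summand and the sum of squares on the second. Its dimension is even, so it has a Weil representation $\omega$ of ${\rm SL}(2)$ over the adeles of $\Q$. This representation commutes with conjugation by $g$. Since $\Phi$ has weight $r/2+kN$, the function $\vartheta^{dr}\theta$ is the theta series of weight $\kappa$ attached to the finite Schwartz function $\widetilde\varphi=\varphi\otimes{\bf 1}_{\widehat\Z^{dr}}$. By the theta transformation formula \cite{We}, applying $|_\kappa\sigma$ for $\sigma\in{\rm SL}(2,\Z)$ replaces $\widetilde\varphi$ with $\omega(\sigma)^{-1}\widetilde\varphi$.

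Choose $M$ so that $\widetilde\varphi$ is fixed by the principal congruence subgroup of level $M$ in ${\rm SL}(2,\widehat\Z)$. Then $\vartheta^{dr}\theta$ is invariant under $\Gamma(M)$ for every $g$. For (II), take $\sigma\equiv1_2$ modulo the prime-to-$\ell$ part of $M$ and $\sigma\equiv\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ modulo its $\ell$-part. Then $\omega(\sigma)^{-1}$ acts on $\widetilde\varphi$ as a root of unity times the Fourier transform at $\ell$. Since $\ell$ is unramified in $F$, this is the Fourier transform of \S2 on $V(F_\ell)$, and it fixes ${\bf 1}_{\Z_\ell^{dr}}$.

We now integrate $\theta(\tau,g;\varphi)|\det g|_\A^k$ over a fundamental domain for $P(\A)/P(F)$, using the right Haar measure. As $\varphi$ is regular, only those $\gamma$ occur for which $\delta(\gamma)\ne0$ and the characteristic polynomial $f$ is separable. By \eqref{param}, they form one free $P(F)$-orbit for each $f$. Hence the integral unfolds to
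\[
y^{-dN(k-1)/2}\sum_fe^{\pi ix\Tr Q(f)}\prod_{v\nmid\infty}\Orb_f(\varphi_v)\prod_{v\mid\infty}\Orb_f(\Phi(\sqrt y\,\cdot)).
\]
The unfolding is absolutely convergent, by the bound stated before the proposition and the last assertion of Proposition \ref{arch}. By \eqref{scale} and Proposition \ref{arch}, the factor at $v\mid\infty$ is
\[
c_\infty\,y^{N(k-1)/2}\,\Delta(f)_v^{k-1/2}\,e^{-\pi yQ(f)_v}
\]
if $f$ has real roots at $v$, and $0$ otherwise. So the integral equals $c_\infty^d\,\Theta(\tau;\varphi)$, and the transformation laws of $\theta$ pass to $\Theta$. Holomorphy at the cusps follows from the polynomial growth of the coefficients (cf.\ \cite[Theorem 2.1.4]{Mi}).
\end{proof}

We use the $q$-expansion principle in the following form. It combines \cite[VII, Corollaire 3.12]{DRa} with the boundedness of the denominators of a modular form with rational coefficients.

\begin{fact}\label{qexp}
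{\it Let $h$ be a holomorphic modular form of integral weight $\kappa$ for $\Gamma(M)$ whose Fourier coefficients are rational numbers of $p$-adic valuation $\ge\nu$. If $\sigma\in{\rm SL}(2,\Z)$ is congruent to $1_2$ modulo the $p$-part of $M$, then the Fourier coefficients of $h|_\kappa\sigma$ are algebraic numbers of valuation $\ge\nu$.}
\end{fact}

We can now construct the fields we need.

\begin{thm}\label{transfer}
Let $p$ be a prime, $r\ge2$, and $k>r$ even. Let $\ell>r$ be a prime different from $p$ which is inert in $F$, and put $q=\ell^d$. Then there is a totally real extension $K/F$ of degree $r$ such that $\ell$ is totally ramified in $K/F$, every prime of $F$ above $p$ splits completely in $K$, and
\[
\val_p\zeta_K(1-k)\le\val_p\Bigl((q-1)\,(q^{k-1}-1)^{r-1}\,(q^k-1)^{r-1}\,\zeta_F(1-k)^r\Bigr).
\]
\end{thm}

\begin{proof}
Put $f_0=\prod_{i=1}^r(X-i/\ell)$, and let $\Sigma$ be the set of places of $F$ dividing $p\cdot r!$. For $v\in\Sigma$, choose a compact open neighborhood $U_v$ of $f_0$ among the monic polynomials over $\cO_v$, so small that every $f\in U_v$ splits over $F_v$ and has $|\Delta(f)|_v=|\Delta(f_0)|_v$. Let $\varphi_v$ be the characteristic function of
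\[
\{g\gamma_fg^{-1}\mid g\in P(\cO_v),\ f\in U_v\}.
\]
By \eqref{param}, this set is compact and open, and $f\mapsto\Orb_f(\varphi_v)$ is the characteristic function of $U_v$. Put $\varphi_\ell=\varphi^{\rm E}$, and $\varphi_v=\varphi^\circ$ at all remaining places. Define $\varphi'$ as in Proposition \ref{modular}\,(II). Both $\varphi$ and $\varphi'$ are regular.

Whatever the choice of the $U_v$, the function $\varphi'$ is supported in $\ell^{-2}V(\widehat\cO_F)$. Only finitely many totally real characteristic polynomials $f\in F[X]$ of elements of this set satisfy $\Tr Q(f)=\Tr Q(f_0)$. After shrinking one $U_v$, we may therefore assume that $f_0$ is the only one of them which occurs in $\Theta(\,\cdot\,;\varphi')$.

Let $f$ occur in either series, and let $t_v$ be the quantity $t$ of \S2 at $v$. Since $K_f$ is split at $\Sigma$, Lemma \ref{unram} shows that the product of the orbital integrals is
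\[
\prod_{v\in\Sigma}(1-t_v)^r\prod_{v\notin\Sigma}(1-t_v^r)\cdot\zeta_{K_f}(k)\cdot z_\ell(f)\prod_{v\notin\Sigma\cup\{\ell\}}Z_{f,v}(t_v).
\]
Here $z_\ell(f)$ is the orbital integral at $\ell$ divided by $(1-t_\ell^r)\zeta_{K_f\otimes_F F_\ell}(k)$. The first two products are nonzero and independent of $f$. The last one is a $p$-integral rational number, and it equals $1$ for $f=f_0$.

Next, ${\rm N}(\Delta(f))=\iota(f)^2D_{K_f}/D_F^r$ for a positive rational number $\iota(f)$. Our choice of $U_v$ for $v\mid p$ makes $\iota(f)/\iota(f_0)$ a $p$-adic unit. By the functional equation, $D_{K_f}^{k-1/2}\zeta_{K_f}(k)$ is $\zeta_{K_f}(1-k)$ times a nonzero constant depending only on $dr$ and $k$. Thus, after division by one and the same constant, both series take the form
\begin{equation}\label{normalized}
\sum_fu(f)\,z_\ell(f)\,\zeta_{K_f}(1-k)\,e^{\pi i\tau\Tr Q(f)},
\end{equation}
where each $u(f)$ is a $p$-integral rational number and $u(f_0)=1$.

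Let $\nu$ be the right-hand side of the asserted inequality. By Proposition \ref{fourier}, the series \eqref{normalized} for $\varphi'$ has a coefficient of valuation exactly $\nu$, namely the one given by $f_0$. By \eqref{eis}, the series for $\varphi$ involves only polynomials $f$ which are Eisenstein at $\ell$, and $z_\ell(f)=1$ for these. For such an $f$, the algebra $K_f$ is a totally real field with the required behavior at $\ell$ and $p$.

Suppose that none of these fields has $\val_p\zeta_{K_f}(1-k)\le\nu$. Then all coefficients of the series for $\varphi$ have valuation $\ge\nu+1$. Note that $\vartheta$ is a unit in $\Z[[e^{\pi i\tau}]]$. So Proposition \ref{modular} and Fact \ref{qexp} show that the same bound holds for the series for $\varphi'$. This is a contradiction.
\end{proof}

\section{$p$-adic interpolation and the exact denominators}

In this section, $p$ is an {\it odd} prime and $k\ge2$ is an arbitrary even integer. The letter $j$ denotes a positive integer with $j\equiv k\pmod{p-1}$. For a totally real field $K$, put
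\[
F_K:=K\cap\Q(\mu_{p^\infty}),\qquad [F_K:\Q]=e_K\,p^{a_K}\quad(e_K\mid p-1),\qquad u_K:=(1+p)^{p^{a_K}}.
\]
Put $\varepsilon_K=1$ if $(p-1)\mid ke_K$, and $\varepsilon_K=0$ otherwise. We recall the following:

\begin{fact}\label{padic}
{\it
\begin{enumerate}
\item[\rm(I)] {\rm(Deligne--Ribet \cite{DRi})} There is $G_K\in\Z_p[[T]]$ such that for all $j$,
\[
\zeta_K(1-j)\prod_{\mathfrak p\mid p}(1-{\rm N}\mathfrak p^{\,j-1})=G_K(u_K^j-1)\big/(u_K^j-1)^{\varepsilon_K}.
\]
\item[\rm(II)] {\rm(Wiles \cite[Theorem 1.3]{Wi})} Suppose that $\varepsilon_K=1$. Let $K_\infty/K$ be the cyclotomic $\Z_p$-extension, and $\gamma_K$ the generator of its Galois group corresponding to $u_K$. Let $\mathfrak X_K$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $p$. Then the distinguished polynomial of $G_K$ is the characteristic polynomial of $\gamma_K-1$ on $\mathfrak X_K\otimes\Q_p$.
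\end{enumerate}}
\end{fact}

The Euler factors in (I) are $p$-adic units. Hence
\begin{equation}\label{bound}
\val_p\zeta_K(1-j)\ge-\varepsilon_K\,(1+a_K+\val_p(j)),
\end{equation}
with equality if and only if $G_K$ is a unit. In particular, {\it equality for one $j$ implies equality for all $j$}.

We first treat the cyclotomic fields.

\begin{lem}\label{cyclo}
Let $F\subset\Q(\mu_{p^\infty})$ be totally real of degree $e'p^a$, where $e'\mid p-1$ and $(p-1)\mid ke'$. If $p\nmid B_i$ for all multiples $i$ of $(p-1)/e'$ with $0<i<p-1$, then
\[
\val_p\zeta_F(1-j)=-1-a-\val_p(j).
\]
Otherwise $\val_p\zeta_F(1-j)\ge-\val_p(j)$.
\end{lem}

\begin{proof}
Let $\omega$ now denote the Teichm\"uller character. The characters of $F$ are the $\omega^i\chi$, where $0\le i<p-1$ is a multiple of $(p-1)/e'$, and $\chi$ has $p$-power conductor and order dividing $p^a$. Since $\omega^j$ is one of them, $\zeta_F(1-j)$ is a unit multiple of $\prod_{i,\chi}L_p(1-j,\omega^i\chi)$. By Iwasawa's construction of these functions (cf.\ \cite[Chapter 7]{Wa}), the product equals
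\[
\prod_{\zeta^{p^a}=1}\frac{\prod_i g_i(\zeta(1+p)^j-1)}{\zeta(1+p)^j-1}
\]
with $g_i\in\Z_p[[T]]$. Here $g_0$ is a unit, and for $i>0$ the series $g_i$ is a unit if and only if $p\nmid B_i$. The product of the denominators has valuation $1+a+\val_p(j)$. If some $g_i$ is not a unit, then for each $0\le b\le a$ the product of its values over the primitive $p^b$-th roots of unity $\zeta$ lies in $p\Z_p$. The numerator then has valuation at least $a+1$.
\end{proof}

The obstruction coming from an irregular index persists in all larger fields. Results of this kind go back to Greenberg \cite{Gr} and Brown \cite{Bro}.

\begin{lem}\label{irregular}
If $p$ is not $k$-regular, then $\val_p\zeta_K(1-k)\ge-\val_p(k)$ for every totally real field $K$.
\end{lem}

\begin{proof}
By \eqref{bound} we may assume that $\varepsilon_K=1$. Put $F=F_K$, so that $u_F=u_K$ and $\varepsilon_F=1$. The restriction map $\mathfrak X_K\to\mathfrak X_F$ is equivariant and has finite cokernel. By Fact \ref{padic}\,(II), the distinguished polynomial of $G_F$ divides that of $G_K$. As $p\nmid G_F$ by Ferrero--Washington \cite{FW}, it follows that $G_F\mid G_K$. Hence $\val_p\zeta_K(1-k)\ge\val_p\zeta_F(1-k)$. Since $(p-1)/e_K$ divides $\gcd(k,p-1)$, the second case of Lemma \ref{cyclo} applies to $F$.
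\end{proof}

Combining these lemmas with Theorem \ref{transfer}, we obtain our main result:

\begin{thm}\label{main}
Let $n\ge2$, let $k\ge2$ be even, and let $p$ be an odd prime.
\begin{enumerate}
\item[\rm(I)] If $(p-1)\mid kn$ and $p$ is $k$-regular, then
\[
m_p(n,k)=-1-\val_p(kn).
\]
\item[\rm(II)] If $(p-1)\nmid kn$, then $m_p(n,k)\ge0$. If $p$ is not $k$-regular, then $m_p(n,k)\ge-\val_p(k)$. In both cases, $m_p(n,k)\le0$ provided that $B_k/k$ is a $p$-adic unit.
\end{enumerate}
In particular, when $(p-1)\mid kn$, the bound of Fact \ref{serre} is attained if and only if $p$ is $k$-regular. Outside the case {\rm(I)}, we have $m_p(n,k)=0$ unless $p$ is irregular and divides the numerator of $B_k$.
\end{thm}

\begin{proof}
(I) By Fact \ref{serre}, it suffices to find one field with the stated valuation. Put $e=(p-1)/\gcd(k,p-1)$ and $a=\val_p(n)$. The hypothesis $(p-1)\mid kn$ means that $e\mid n$, so we may write $n=ep^ar$. Let $F$ be the subfield of $\Q(\mu_{p^\infty})$ of degree $ep^a$. It is totally real, because $\gcd(k,p-1)$ is even. By Lemma \ref{cyclo} and $k$-regularity,
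\[
\val_p\zeta_F(1-j)=-(1+a+\val_p(j))\quad\text{for all $j$}.
\]
If $r=1$, we take $K=F$.

Suppose that $r\ge2$. Choose $j>r$ and a prime $\ell>r$ which is a primitive root modulo $p^2$. Then $\ell$ is inert in $F$, and $q=\ell^{ep^a}$ has order $\gcd(k,p-1)\ge2$ modulo $p$. Thus $q-1$ and $q^{j-1}-1$ are prime to $p$, whereas
\[
\val_p(q^j-1)=1+a+\val_p(j).
\]
Each factor $q^j-1$ therefore cancels the denominator of one factor $\zeta_F(1-j)$. By Theorem \ref{transfer} in weight $j$, there is a totally real field $K\supset F$ of degree $n$ with
\[
\val_p\zeta_K(1-j)\le-(1+a+\val_p(j)).
\]
We have $\varepsilon_K=1$ and $a_K=a$. So equality holds in \eqref{bound} for this $j$, and hence also for $j=k$. This proves (I).

(II) The lower bounds are Fact \ref{serre} and Lemma \ref{irregular}. In both cases $(p-1)\nmid k$. Suppose that $B_k/k$ is a unit, and choose $j>n$. Then $\zeta(1-j)$ is a unit by Kummer's congruence. Let $\ell>n$ be a prime which is a primitive root modulo $p$, so that $\ell-1$, $\ell^{j-1}-1$ and $\ell^j-1$ are prime to $p$. Theorem \ref{transfer} with $F=\Q$ and $r=n$ gives a totally real field $K$ of degree $n$ in which $p$ splits completely and for which $\val_p\zeta_K(1-j)\le0$. Then $F_K=\Q$ and $\varepsilon_K=0$. Equality thus holds in \eqref{bound}, and so $\val_p\zeta_K(1-k)=0$.

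It remains to check the last assertion. If $p$ is regular and we are not in the case (I), then $(p-1)\nmid kn$ and $B_k/k$ is a unit. If $(p-1)\nmid k$ and $p$ does not divide the numerator of $B_k$, then both $k$ and $B_k/k$ are units, since $B_k/k$ is $p$-integral. In either situation, (II) gives $m_p(n,k)=0$.
\end{proof}

\begin{cor}\label{cor}
For $n\ge2$, the least common denominator of the numbers $\zeta_K(-1)$, as $K$ runs over the totally real fields of degree $n$, is
\[
2^{c(n)}\prod_{\substack{p\text{ \rm odd and regular}\\ (p-1)\,\mid\,2n}}p^{1+\val_p(n)},
\]
where $c(2)=2$, $c(4)=1$, and $c(n)=0$ for all other $n$.
\end{cor}

\begin{proof}
Since $B_2=1/6$, the odd part is given by Theorem \ref{main}. At the prime $2$, it is known that $\val_2\zeta_K(-1)\ge n-3-\val_2(n)$ (cf.\ \cite[\S3.7]{S1}, \cite{DRi}). The right-hand side is negative only for $n=2$ and $n=4$. In these degrees it is attained by the maximal real subfields of $\Q(\mu_8)$ and $\Q(\mu_{16})$, for which $\zeta_K(-1)=1/12$ and $5/6$, respectively.
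\end{proof}

\begin{rem}
The fields constructed above are ramified at $\ell$, and $\ell$ may be varied. Thus the minimum in Theorem \ref{main}\,(I) is attained by infinitely many fields whenever $r\ge2$.

Two cases are not settled here. We do not determine $m_2(n,k)$. Also, if an irregular prime $p$ divides the numerator of $B_k$ and we are not in the case (I), we obtain only the inequalities of Theorem \ref{main}\,(II). For the odd part of the least common denominator, the second gap matters only when $k$ itself has an irregular prime factor. It does not affect the criterion for the sharpness of Serre's bound on the denominator.
\end{rem}

\end{document}
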